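\documentclass[leqno,11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\vtc{\mathit{VTC}^0}
\newcommand\tc{\mathrm{TC}^0}
\newcommand\idz{I\Delta_0}
\newcommand\cM{\mathcal M}
\newcommand\Z{\mathbf Z}
\newcommand\Q{\mathbf Q}
\newcommand\R{\mathbf R}
\newcommand\C{\mathbf C}
\newcommand\ab[1]{\lvert#1\rvert}
\newcommand\nm[1]{\lVert#1\rVert}
\newcommand\rem{\mathbin{\mathrm{rem}}}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}

\title{The Hermite--Lindemann theorem in $\vtc$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $\pi$ is irrational, and in fact transcendental, in every model of $\vtc$, the bounded arithmetic
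associated with uniform~$\tc$. This answers a question of Je\v r\'abek. More generally, such models satisfy the
Hermite--Lindemann theorem for numbers of standard degree and arbitrary height over the rationals of the model. The
proof uses a partial fraction expansion that resembles the approximation of a reciprocal by its Chinese remainder
representation, which underlies the formalization of iterated multiplication in~$\vtc$.

It follows that $\vtc$ proves a transcendence measure for~$\pi$. By scaling down, the transcendence of~$\pi$ is also
provable in~$\idz$.
\end{abstract}

\section{Introduction}

A weak theory of arithmetic may be able to compute a real number to any precision, and yet know very little about it.
This paper concerns one of the oldest things there are to know, namely whether the number is a fraction. We ask whether
the irrationality and transcendence of the classical constants can be established by reasoning that is no more complex
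than integer multiplication.

The theory that captures such reasoning is $\vtc$ of Nguyen and Cook~\cite{NC,CN}. Hesse, Allender, and
Barrington~\cite{HAB} placed division and iterated multiplication in uniform~$\tc$, and Je\v r\'abek~\cite{J22} showed
that $\vtc$ proves their algorithms correct. This made it possible to develop analysis in the theory. Every model of
$\vtc$ has its own real closed field of reals~\cite{J15}, and Je\v r\'abek~\cite{J23} constructed the elementary
functions and the number~$\pi$ over this field. In that work he raised the question whether $\vtc$ proves that $\pi$ is
irrational.

The question is not about standard fractions, each of which is distinguished from~$\pi$ by a finite computation. It
asks whether $\pi\ne A/B$ for \emph{all} integers $A,B$ of a model, including those whose binary length is
nonstandard. A compactness argument (see Section~\ref{sec:cuts}) shows that a positive answer entails a bound
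$\ab{\pi-A/B}\ge2^{-t^{O(1)}}$, where $t$ is the length of~$B$. Thus we need a quantitative proof, and the familiar ones
present the following difficulties.
\begin{itemize}
\item The textbook arguments, such as Niven's~\cite{Niv}, use an auxiliary polynomial whose degree exceeds~$B$. They can
be carried out when exponentiation is total, but in a model of bounded arithmetic this polynomial need not exist.
\item The general lower bounds of transcendence theory, such as~\cite{NW}, depend on Siegel's lemma or on interpolation
determinants. Linear algebra in unbounded dimension is not known to be in~$\tc$.
\item Mahler's method~\cite{M53,M67} is explicit. However, it relies on complex integration, and it needs a further
argument, normally a determinant, to show that some member of a family of approximants does not vanish.
\end{itemize}

Our main result (Theorem~\ref{thm:HL}) is that in every model of~$\vtc$, the numbers $\alpha$ and $\exp\alpha$ are not
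both algebraic over the rationals of the model, provided that $\alpha\ne0$ and $\ab\alpha$ is bounded by a unary number.
Here, ``algebraic'' has its usual meaning: the degree is standard, while the coefficients are arbitrary binary integers
of the model. In particular, $\pi$ and~$e$ are transcendental. We are not aware of an earlier proof of even the
irrationality of~$\pi$ in a theory of bounded arithmetic.

The proof uses a partial fraction expansion that resembles the central device of~\cite[\S5]{J22}. Given coprime moduli~$m_k$, let $h_k$ be the inverse of
$\prod_{l\ne k}m_l$ modulo~$m_k$. Then
\begin{equation}\label{eq:shadow}
\sum_k\frac{h_k}{m_k}\equiv\frac1{\prod_km_k}\pmod1.
\end{equation}
In~\cite{J22}, the left-hand side stands in for a product that is not yet known to exist, and it is controlled by an
upper and a lower estimate. Like \eqref{eq:shadow}, our expansion exhibits a combination of very simple fractions
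that is tiny, but not zero, which is what a transcendence proof needs. In more detail:
\begin{itemize}
\item We take the polynomial moduli $m_k=(X-k)^m$ for $-n\le k\le n$, and replace each fraction $(X-k)^{-j-1}$
in~\eqref{eq:shadow} with $z^je^{kz}/j!$. The left-hand side then gives the arithmetic of the resulting function, and
the right-hand side gives its size. No integration is involved.
\item We place the nodes $k$ symmetrically, and take $m$ much larger than~$n$. The Taylor series of the function is then
dominated by its first term. This gives a lower bound along with the upper bound, hence a single approximant suffices.
\item We make $m$ a high power of~$n$, so that the crudest estimates of denominators are good enough.
\end{itemize}
The function we arrive at is classical: it is Hermite's integral $\frac1{2\pi i}\oint e^{zx}\,dx/\prod_km_k(x)$, which is
also the basis of Mahler's papers and of the interpolation proofs in~\cite[Ch.~I]{Sie}. Our contribution is a way of
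constructing and estimating it that stays within~$\vtc$. We claim nothing new about the standard real numbers, for which
much sharper bounds are known~\cite{M53,NW}.

Section~\ref{sec:prelim} reviews the background, and Section~\ref{sec:poly} sets up polynomials and the exponential
series. In Section~\ref{sec:crr}, we study the polynomial form of~\eqref{eq:shadow}, which we turn into an auxiliary
function in Section~\ref{sec:aux}. The main theorem is proved in Section~\ref{sec:HL}. In Section~\ref{sec:cuts}, we
derive its quantitative form and transfer it to~$\idz$. Section~\ref{sec:concl} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

We follow Cook and Nguyen~\cite{CN}. The theories $V^0\subseteq\vtc$ have a sort of \emph{small} (unary) numbers, and a
sort of finite sets, which represent \emph{large} (binary) integers and sequences of such integers. The first-order part
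of~$V^0$ is~$\idz$. Lengths of sequences, degrees of polynomials, and exponents are always small.

By a \emph{$\tc$~function}, we mean a provably total $\Sigma^B_1$-definable function of~$\vtc$. These functions include
addition, multiplication, and sums of sequences, and they may be applied to all entries of a sequence in parallel. The
theory proves induction on small numbers for formulas that involve $\tc$~functions and bounded quantifiers over small
numbers \cite[Ch.~IX]{CN}. All our inductions are of this kind.

\begin{Thm}[Je\v r\'abek {\cite[\S8]{J22}}]\label{thm:imul}
There are $\tc$~functions $\prod_{j<n}A_j$ and $\lfloor A/B\rfloor$ for which $\vtc$ proves $\prod_{j<0}A_j=1$,
$\prod_{j\le n}A_j=A_n\prod_{j<n}A_j$, and $0\le A-B\lfloor A/B\rfloor<B$ for $B>0$.
\end{Thm}

Consequently, we have powers and factorials with small arguments. We can also bring a sequence of fractions to a common
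denominator, and test whether a fraction is an integer.

If $\cM\vDash\vtc$, let $\Z$ be the ordered ring of its signed large integers, $\Q$ the fraction field of~$\Z$, and $\R$
the completion of~$\Q$. Thus $\Q$ is dense in~$\R$, and Cauchy nets in~$\R$ converge. The field $\R$ is real
closed~\cite{J15,J23}, and we put $\C=\R(i)$, with its usual absolute value. The numbers $2^{-u}$ for small~$u$ are
coinitial in~$\R_{>0}$, and all limits are taken along the small numbers of~$\cM$. An element of~$\C$ is \emph{algebraic}
if it is a root of a nonzero polynomial over~$\Z$ of standard degree, and \emph{transcendental} otherwise.

The function $\exp$ of~\cite{J23} is continuous on each disc of small radius, and at Gaussian rationals in such a disc,
it is the limit of
\[E_N(X)=\sum_{j<N}\frac{X^j}{j!}.\]
The only other fact we take from~\cite{J23} is that $\pi\in\R$ satisfies $3<\pi<4$ and $\exp(i\pi)=-1$.

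\section{Polynomials}\label{sec:poly}

A \emph{polynomial} is a coded sequence of rational coefficients; its degree may be nonstandard. For
$F=\sum_jf_jX^j$ and small $s\ge1$, we put
\[\nm F_s=\sum_j\ab{f_j}s^j,\qquad\nm F=\nm F_1.\]
Rearranging sums shows in $\vtc$ that polynomials form a commutative ring, that $\nm\cdot_s$ is subadditive and
submultiplicative, and that evaluation at a rational number is a homomorphism. The next lemma uses Kronecker
substitution, as does \cite[\S8]{J22}.

\begin{Lem}\label{lem:ops}
The following are given by $\tc$~functions whose defining identities are provable in~$\vtc$:
\begin{enumerate}
\item the product $\prod_{j<n}F_j$ of a sequence of polynomials;
\item the inverse of $F$ modulo~$X^N$, if $F(0)\ne0$;
\item the quotient and remainder of $F$ by a nonzero polynomial~$P$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i): We may assume that the $F_j$ are nonzero and have integer coefficients. Fix a small $b$ such that
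$2^{b-1}>\prod_{j<n}\nm{F_j}$. For $v\le n$, let $G_v$ be the unique polynomial with integer coefficients in
$[-2^{b-1},2^{b-1})$ such that $G_v(2^b)=\prod_{j<v}F_j(2^b)$. We can read its coefficients from the binary expansion of
this number after adding $2^{b-1}$ to each block of $b$~bits. If $\nm{G_v}\le\prod_{j<v}\nm{F_j}$, then
$\nm{G_vF_v}\le\prod_{j\le v}\nm{F_j}<2^{b-1}$, hence $G_{v+1}=G_vF_v$ by uniqueness. Both statements thus follow by
induction on~$v$.

(ii): Normalize $F$ so that $F(0)=1$, and take $\sum_{j<N}(1-F)^j$.

(iii): Let $\deg F=n\ge d=\deg P$. The reversal of the quotient is the reversal of~$F$ divided by the reversal of~$P$,
computed modulo $X^{n-d+1}$ by~(ii).
\end{proof}

Using powers, we can also compose polynomials and evaluate them on~$\Q(i)$. Polynomials in two variables are handled in
the same way, and $\nm G$ again denotes the sum of the absolute values of the coefficients. A calculation with
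\emph{power series} will mean a calculation modulo~$X^N$ for a sufficiently large small~$N$.

\begin{Lem}\label{lem:series}
$\vtc$ proves: let $a_0,\dots,a_{\nu-1}$ be rationals with $\sum_i\ab{a_i}\le s$, and let $b_r$ be the coefficient
of~$X^r$ in the power series $\prod_i(1-a_iX)^{-1}$. Then $\ab{b_r}\le(2s)^r$. If $W$ and all $Wa_i$ are integers, then
so is $W^rb_r$.
\end{Lem}
\begin{proof}
Write $\prod_i(1-a_iX)=\sum_jf_jX^j$. Induction on the number of factors gives $\ab{f_j}\le(\sum_i\ab{a_i})^j$, because
$\sigma^j+a\sigma^{j-1}\le(\sigma+a)^j$ for $\sigma,a\ge0$ and $j\ge1$. It likewise gives the integrality of $W^jf_j$.
Now $b_0=1$ and $b_r=-\sum_{j=1}^rf_jb_{r-j}$. Both claims follow by induction on~$r$, using
$\sum_{j=1}^rs^j(2s)^{r-j}\le(2s)^r$.
\end{proof}

\begin{Lem}\label{lem:exp}
$\vtc$ proves the following for small $s,N\ge1$, and $x,y\in\Q(i)$ with $\ab x,\ab y\le s$.
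\begin{enumerate}
\item $\ab{F(x)}\le\nm F_s$ and $\ab{F(x)-F(y)}\le\nm F_{2s}\ab{x-y}$.
\item If $X^N\mid F$, then $\ab{F(x)}\le2^{-N}\nm F_{2s}$.
\item $\nm{E_N}_s\le2(2s)^{2s}$.
\item $E_N(aX)\,E_N(bX)\equiv E_N\bigl((a+b)X\bigr)\pmod{X^N}$ for all integers $a,b$.
\end{enumerate}
(Inequalities between absolute values are expressed by squaring.)
\end{Lem}
\begin{proof}
For (i), use $\ab{x^j-y^j}\le js^{j-1}\ab{x-y}\le(2s)^j\ab{x-y}$. In (ii), we have $\nm F_s\le2^{-N}\nm F_{2s}$. For
(iii), observe that $(2s)^j/j!\le(2s)^{2s}$ for all~$j$, as the left-hand side decreases from $j=2s$ on. Hence
$s^j/j!\le2^{-j}(2s)^{2s}$. Finally, (iv) is the binomial theorem, which follows by induction from Pascal's rule.
\end{proof}

Let us pass to a model~$\cM$. Elements of~$\C$ are in general not coded in~$\cM$, so we cannot use induction on statements
about them. We will access them only as follows. A coded polynomial in one or two variables is Lipschitz on bounded
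sets of Gaussian rationals, hence it extends uniquely to a continuous function on $\C$ or~$\C^2$. By density, evaluation
at a point of $\C$ or~$\C^2$ is a ring homomorphism that respects composition. For the same reason,
Lemma~\ref{lem:exp}~(i) and~(ii) hold for $x,y\in\C$, and powers with small exponents obey the usual identities and
inequalities.

For $N'\ge N$, the polynomial $E_{N'}-E_N$ is divisible by~$X^N$. Thus, Lemma~\ref{lem:exp} gives
\begin{equation}\label{eq:tail}
\ab{E_{N'}(x)-E_N(x)}\le2^{-N}\cdot2(4s)^{4s}\qquad(\ab x\le s).
\end{equation}
It follows that $\exp x=\lim_NE_N(x)$ for every $x\in\C$ such that $\ab x\le s$. By (ii)--(iv), we have
$\exp(x)\exp(-x)=1$, hence $\exp x\ne0$.

\section{The Chinese remainder representation of 1}\label{sec:crr}

We work in $\vtc$, with fixed small numbers $n,m\ge1$. The indices $k,l$ range over the integers in $[-n,n]$, and $j$
ranges over $[0,m)$.

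\begin{Def}
Put
\[\ell=(2n+1)m,\qquad W=(2n)!,\qquad m_k=(X-k)^m,\qquad\Phi_k=\prod_{l\ne k}m_l.\]
Let $c_{k,j}$ be the coefficient of $Y^{m-1-j}$ in the power series $\Phi_k(k+Y)^{-1}$, and let
\[h_k=\sum_jc_{k,j}(X-k)^{m-1-j}.\]
Thus, $h_k$ is the inverse of $\Phi_k$ modulo~$m_k$.
\end{Def}

The analogue of~\eqref{eq:shadow} is an exact identity, as the degrees leave no room for an integer part.

\begin{Lem}\label{lem:crr}
$\vtc$ proves $\sum_kh_k\Phi_k=1$.
\end{Lem}
\begin{proof}
The polynomial $\Delta=\sum_kh_k\Phi_k-1$ has degree less than~$\ell$, and it is divisible by each~$m_k$. We show by
induction on~$k$ that $\prod_{l<k}m_l$ divides~$\Delta$; this is a $\tc$~property by Lemma~\ref{lem:ops}~(iii). Assume
$\Delta=F\prod_{l<k}m_l$. The product does not vanish at~$k$, hence it is invertible modulo~$m_k$ by
Lemma~\ref{lem:ops}~(ii). Therefore $m_k\mid F$, which completes the induction step. In the end, $\Delta$ is divisible by
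a polynomial of degree~$\ell$, so $\Delta=0$.
\end{proof}

We first bound the individual terms of the sum.

\begin{Lem}\label{lem:coef}
$\vtc$ proves that $W^{2m}c_{k,j}$ is an integer, and $\ab{c_{k,j}}\le(4nm)^m$.
\end{Lem}
\begin{proof}
Let $w=\prod_{l\ne k}(k-l)=\pm(n+k)!\,(n-k)!$. This number divides~$W$, since binomial coefficients are integers. We have
\[\Phi_k(k+Y)^{-1}=w^{-m}\prod_{l\ne k}\Bigl(1-\frac Y{l-k}\Bigr)^{-m}.\]
The last product consists of $2nm$ factors $(1-aY)^{-1}$, where $\ab a\le1$ and $Wa$ is an integer. It remains to apply
Lemma~\ref{lem:series} with $s=2nm$ and $r=m-1-j<m$.
\end{proof}

Next, we describe the cancellation between the terms. Put
\begin{equation}\label{eq:ar}
a_r=\sum_k\sum_{j\le r}c_{k,j}\binom rjk^{r-j},
\end{equation}
where $0^0=1$, and $j<m$ as before.

\begin{Lem}\label{lem:cancel}
$\vtc$ proves that $a_r=0$ unless $r=\ell-1+2v$ for some $v\ge0$. Moreover, $a_{\ell-1}=1$, and
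$\ab{a_{\ell-1+2v}}\le(2mn^3)^v$.
\end{Lem}
\begin{proof}
Apply the reversal $F\mapsto X^\ell F(1/X)$ to the identity in Lemma~\ref{lem:crr}. This gives
\[\sum_{k,j}c_{k,j}X^{j+1}(1-kX)^{m-1-j}\prod_{l\ne k}(1-lX)^m=X^\ell.\]
Dividing by $\prod_l(1-lX)^m$, and pairing $l$ with~$-l$, we obtain the identity of power series
\begin{equation}\label{eq:inf}
\sum_{k,j}c_{k,j}\frac{X^{j+1}}{(1-kX)^{j+1}}=X^\ell\prod_{l=1}^n(1-l^2X^2)^{-m}.
\end{equation}
By induction on~$j$, we have $X^{j+1}(1-kX)^{-j-1}=\sum_{r\ge j}\binom rjk^{r-j}X^{r+1}$. Hence $a_r$ is the coefficient
of~$X^{r+1}$ in~\eqref{eq:inf}. Now apply Lemma~\ref{lem:series} to the right-hand side, in the variable~$X^2$ and with
$s=mn^3$.
\end{proof}

\section{The auxiliary function}\label{sec:aux}

We keep the notation of Section~\ref{sec:crr}.

\begin{Def}
Let $\kappa=W^{2m}(m-1)!$, and
\[G(X,Y)=\kappa\sum_{k,j}c_{k,j}\frac{X^j}{j!}\,Y^{n+k}.\]
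\end{Def}

By Lemma~\ref{lem:coef}, $G$ has integer coefficients, and
\begin{equation}\label{eq:G}
\deg_XG<m,\qquad\deg_YG\le2n,\qquad\nm G\le\ell\kappa(4nm)^m.
\end{equation}

\begin{Exm}
For $n=m=1$, we have $c_{\pm1,0}=\frac12$, $c_{0,0}=-1$, and $G=2(Y-1)^2$. Thus
$G(z,e^z)=4e^z(\cosh z-1)=4e^z\frac{z^2}{2}\bigl(1+\frac{z^2}{12}+\dots\bigr)$.
\end{Exm}

The point of the next proposition is that if $m$ is large, the last factor in such an expansion stays close to~$1$ on a
large disc.

\begin{Prop}\label{prop:aux}
Let $\cM\vDash\vtc$, and let $n,m,t\ge1$ be small numbers such that $m\ge8nt^2$. If $\alpha\in\C$ satisfies
$\ab\alpha\le t$, and $\beta=\exp\alpha$, then
\[\ab{G(\alpha,\beta)-\gamma}\le\tfrac13\ab\gamma,\qquad\text{where}\quad
  \gamma=\kappa\,\beta^n\frac{\alpha^{\ell-1}}{(\ell-1)!}.\]
\end{Prop}
\begin{proof}
For small $N\ge\ell$, put $R_N=\sum_{r<N}a_rX^r/r!$. Comparing coefficients with~\eqref{eq:ar}, we see that
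\[R_N\equiv\sum_{k,j}c_{k,j}\frac{X^j}{j!}E_N(kX)\pmod{X^N}.\]
Lemma~\ref{lem:exp}~(iv) and induction give $E_N^{n+k}\equiv E_N\bigl((n+k)X\bigr)\equiv E_N^n\,E_N(kX)$
modulo~$X^N$. Consequently, the polynomial
\[\Delta_N=G(X,E_N)-\kappa E_N^nR_N\]
is divisible by~$X^N$.

By Lemma~\ref{lem:cancel}, we can write
\[R_N=\frac{X^{\ell-1}}{(\ell-1)!}(1+S_N),\qquad
  S_N=\sum_{\substack{v\ge1\\\ell-1+2v<N}}a_{\ell-1+2v}\frac{(\ell-1)!}{(\ell-1+2v)!}X^{2v}.\]
The ratio of factorials is at most $\ell^{-2v}$. Since $\ell\ge2nm$, we have
\[\frac{2mn^3(2t)^2}{\ell^2}\le\frac{2nt^2}m\le\frac14,\]
and therefore
\begin{equation}\label{eq:S}
\nm{S_N}_{2t}\le\sum_{v\ge1}4^{-v}\le\tfrac13.
\end{equation}

By \eqref{eq:S} and Lemma~\ref{lem:exp}~(iii), both $\nm{R_N}_{2t}$ and $\nm{E_N}_{2t}$ have bounds independent of~$N$.
Hence there is $K\in\Z$ such that $\nm{\Delta_N}_{2t}\le K$ for all~$N$, and Lemma~\ref{lem:exp}~(ii) gives
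$\ab{\Delta_N(\alpha)}\le2^{-N}K$. Putting $\gamma_N=\kappa E_N(\alpha)^n\alpha^{\ell-1}/(\ell-1)!$, we obtain
\[\bigl|G\bigl(\alpha,E_N(\alpha)\bigr)-\gamma_N\bigr|\le\ab{\gamma_N}\,\ab{S_N(\alpha)}+2^{-N}K
  \le\tfrac13\ab{\gamma_N}+2^{-N}K.\]
The result follows by letting $N\to\infty$, as $E_N(\alpha)\to\beta$, and the polynomials $G$ and~$Y^n$ are continuous.
\end{proof}

\section{The Hermite--Lindemann theorem}\label{sec:HL}

The last ingredient is Liouville's inequality. Its usual proof refers to minimal polynomials and algebraic integers. We
avoid these, since $\vtc$ is not known to prove the existence of greatest common divisors of large integers.

\begin{Lem}\label{lem:liou}
Let $\cM\vDash\vtc$, and let $d$ be standard. Assume that $\alpha,\beta\in\C$ are roots of nonzero polynomials $P,Q$
over~$\Z$, respectively, that have degrees at most~$d$ and satisfy $\nm P,\nm Q\le H$. Let $F(X,Y)$ be a coded polynomial
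over~$\Z$ with $\deg_XF\le\mu$ and $\deg_YF\le\nu$, and put $B=\nm FH^{\mu+\nu+2d}$. If $F(\alpha,\beta)\ne0$, then
\[\ab{F(\alpha,\beta)}\ge(2B)^{-(d^2+1)}.\]
\end{Lem}
\begin{proof}
Let $P$ and $Q$ have degrees $d_1,d_2\ge1$ and leading coefficients $p,q$. Put $\sigma_j=p^j(X^j\rem P)$. Then
$\sigma_0=1$ and $\sigma_{j+1}=pX\sigma_j-\lambda P$, where $\lambda$ is the coefficient of $X^{d_1-1}$ in~$\sigma_j$. The
terms of degree~$d_1$ cancel, hence
\[\nm{\sigma_{j+1}}\le\ab p\bigl(\nm{\sigma_j}-\ab\lambda\bigr)+\ab\lambda\bigl(H-\ab p\bigr)\le H\nm{\sigma_j}.\]
By induction, $\sigma_j$ has integer coefficients, and $\nm{\sigma_j}\le H^j$. The same holds for
$\tau_k=q^k(Y^k\rem Q)$.

Put $e=\mu+d$ and $f=\nu+d$. For $j\le e$ and $k\le f$, we have
\[p^eq^fX^jY^k\equiv p^{e-j}q^{f-k}\sigma_j(X)\,\tau_k(Y)\pmod{P(X),Q(Y)},\]
and the right-hand side has norm at most $H^{e+f}$. The cofactors of $P$ and~$Q$ in this congruence are given by
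$\tc$~functions of $j$ and~$k$. Thus, for any $a<d_1$ and $b<d_2$, we may sum these congruences over the monomials of
$X^aY^bF$. We obtain
\[p^eq^fX^aY^bF\equiv T_{a,b}\pmod{P(X),Q(Y)},\]
where $T_{a,b}$ is an integer combination of the monomials $X^{a'}Y^{b'}$ with $a'<d_1$ and $b'<d_2$, and
$\nm{T_{a,b}}\le B$.

Evaluating at $(\alpha,\beta)$ shows that $\theta=p^eq^fF(\alpha,\beta)\ne0$ is an eigenvalue of a matrix over~$\Z$ of
standard dimension $D=d_1d_2$, with eigenvector $(\alpha^a\beta^b)_{a,b}$. The absolute values of the entries in each
row of the matrix sum to at most~$B$. Expanding the determinant, we see that its characteristic polynomial~$\chi$
satisfies $\nm\chi\le(1+B)^D\le(2B)^D$. Write $\chi=X^s\chi_0$ with $\chi_0(0)\ne0$, so that $\chi_0(\theta)=0$. Either
$\ab\theta\ge1$, or
\[1\le\ab{\chi_0(0)}=\ab{\chi_0(\theta)-\chi_0(0)}\le\ab\theta\,\nm\chi.\]
In both cases, $\ab\theta\ge(2B)^{-D}$. The result follows since $\ab{p^eq^f}\le B$ and $D\le d^2$.
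\end{proof}

\begin{Thm}\label{thm:HL}
Let $\cM\vDash\vtc$, and let $\alpha\in\C$ be nonzero, with $\ab\alpha$ bounded by a small number. Then $\alpha$ or
$\exp\alpha$ is transcendental.
\end{Thm}
\begin{proof}
Assume that $\alpha$ and $\beta=\exp\alpha$ are roots of nonzero polynomials $P$ and~$Q$ over~$\Z$ of degrees at most a
standard~$d$. Let $c=16d^2+32$, and fix a small $t\ge c$ such that $\ab\alpha\le t$ and $\nm P,\nm Q\le2^t$. We use the
polynomial~$G$ of Section~\ref{sec:aux} with
\[n=t,\qquad m=t^c,\qquad\ell=(2t+1)m.\]
These are small numbers because $c$ is standard, and they satisfy $m\ge8nt^2$.

We begin with some crude estimates. Since $W\le(2t)^{2t}\le t^{4t}$, we have $W^{2m}\le t^{4\ell}$. Also,
$(m-1)!\le t^{cm}\le t^\ell$ and $(4nm)^m\le t^{(c+2)m}\le t^\ell$. Together with \eqref{eq:G} and $\ell\le t^\ell$, this
gives
\begin{equation}\label{eq:crude}
\kappa\le t^{5\ell},\qquad\nm G\le t^{7\ell}.
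\end{equation}

Since $\alpha$ and $\beta$ are nonzero, so is the number $\gamma$ in Proposition~\ref{prop:aux}. Hence
$G(\alpha,\beta)\ne0$, and we may apply Lemma~\ref{lem:liou} with $H=2^t$, $\mu=m$, and $\nu=2t$. We have
$H^{\mu+\nu+2d}\le2^{2tm}\le2^\ell$, thus $2B\le t^{8\ell}$ by~\eqref{eq:crude}, and
\begin{equation}\label{eq:lower}
\ab{G(\alpha,\beta)}\ge t^{-(8d^2+8)\ell}.
\end{equation}

On the other hand, $\ab\beta\le\nm Q\le2^t$, because $\beta$ is a root of the integer polynomial~$Q$. Hence
$\ab\beta^n\le t^\ell$. We also have $\frac43\ab\alpha^{\ell-1}\le t^\ell$, and
\[(\ell-1)!\ge m^{\ell-m}\ge t^{c\ell/2}.\]
Thus, Proposition~\ref{prop:aux} and \eqref{eq:crude} give
\[\ab{G(\alpha,\beta)}\le\tfrac43\ab\gamma\le t^{(7-c/2)\ell}=t^{-(8d^2+9)\ell},\]
which contradicts~\eqref{eq:lower}.
\end{proof}

\begin{Cor}\label{cor:pi}
In every model of~$\vtc$, the numbers $\pi$ and $e=\exp1$ are transcendental. In particular, $\pi\notin\Q$.
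\end{Cor}
\begin{proof}
Apply Theorem~\ref{thm:HL} to $\alpha=1$ and to $\alpha=i\pi$, noting that $i\pi$ is algebraic if $\pi$ is.
\end{proof}

\section{Cuts}\label{sec:cuts}

Theorem~\ref{thm:HL} speaks about the completion of a model. We now convert it into sentences of the theory, by an
argument in the style of Parikh's theorem~\cite{Par}. If $\cM\vDash\vtc$, and $I$ is an initial segment of its small
numbers that contains~$2$ and is closed under multiplication, let $\cM_I$ consist of~$I$ and of the sets of length
in~$I$. The axioms of $\vtc$ only assert the existence of objects of polynomially bounded size, hence
$\cM_I\vDash\vtc$. The $\tc$~functions have the same values in $\cM_I$ as in~$\cM$.

\begin{Thm}\label{thm:eff}
For every~$d$, there is a constant $c$ such that $\vtc$ proves the following. Let $t\ge2$ and $N\ge t^c$ be small, let
$P,Q$ be nonzero integer polynomials of degrees at most~$d$ such that $\nm P,\nm Q\le2^t$, and let $z\in\Q(i)$ satisfy
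$2^{-t}\le\ab z\le t$. Then
\begin{equation}\label{eq:eff}
\ab{P(z)}^2+\bigl|Q\bigl(E_N(z)\bigr)\bigr|^2>2^{-t^c}.
\end{equation}
\end{Thm}
\begin{proof}
A counterexample for~$c$ is also a counterexample for all smaller constants. Thus, if no $c$ works, compactness gives a
model $\cM\vDash\vtc$ with $t,N,P,Q,z$ that form a counterexample for all standard~$c$ at once. Let $I$ be the set of
numbers bounded by a standard power of~$t$. Then $P$ and~$Q$ have their coefficients in~$\cM_I$, and for every $u\in I$,
\[u\le N,\qquad\ab{P(z)}\le2^{-u},\qquad\bigl|Q\bigl(E_N(z)\bigr)\bigr|\le2^{-u}.\]

For $u\in I$, let $z_u$ be obtained from~$z$ by rounding its real and imaginary parts towards zero to multiples
of~$2^{-u}$. Then $z_u$ belongs to~$\cM_I$, and $\ab{z_u}\le t$ and $\ab{z-z_u}\le2^{1-u}$. The $z_u$ therefore converge
to an element $\alpha$ of the field~$\C$ of~$\cM_I$, and $2^{-t}\le\ab\alpha\le t$.

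Working in~$\cM$, Lemma~\ref{lem:exp} and~\eqref{eq:tail} give
\[\ab{E_u(z_u)-E_N(z)}\le\ab{E_u(z_u)-E_N(z_u)}+\ab{E_N(z_u)-E_N(z)}\le6(4t)^{4t}\,2^{-u}.\]
All values of $E_u$ and $E_N$ that occur here are bounded by $2(2t)^{2t}$. Since $P$ and~$Q$ have standard degree, there
is an integer~$K$ of~$\cM_I$ such that
\[\ab{P(z_u)}\le2^{-u}K,\qquad\bigl|Q\bigl(E_u(z_u)\bigr)\bigr|\le2^{-u}K\]
for all $u\ge1$ in~$I$. These inequalities also hold in~$\cM_I$. There, $E_u(z_u)\to\exp\alpha$ by \eqref{eq:tail} and
the continuity of~$\exp$. Thus $P(\alpha)=Q(\exp\alpha)=0$, contradicting Theorem~\ref{thm:HL} for~$\cM_I$.
\end{proof}

\begin{Cor}\label{cor:measure}
For every~$d$, there is a constant $c$ such that the following holds in all models of~$\vtc$. If $t\ge2$ is small, and
$P$ is a nonzero polynomial over~$\Z$ of degree at most~$d$ with $\nm P\le2^t$, then $\ab{P(\pi)}\ge2^{-t^c}$.
\end{Cor}
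\begin{proof}
The polynomial $P^+(X)=P(iX)P(-iX)$ has integer coefficients, degree at most~$2d$, and norm at most~$2^{2t}$. Apply
Theorem~\ref{thm:eff} to $P^+$ and $Q=Y+1$, with $2t$ in place of~$t$, and let $z\to i\pi$ and $N\to\infty$. We obtain
$\ab{P(\pi)P(-\pi)}^2\ge2^{-(2t)^{c'}}$ for a constant~$c'$. Since $\ab{P(-\pi)}\le4^d2^t$, the result follows.
\end{proof}

Finally, we scale down. Write $\Lambda(w)$ for the binary length of a small number~$w$. The \emph{polylogarithmic cut} of
a model of~$V^0$ is its restriction to the numbers bounded by $\Lambda(w)^c$ for some $w$ and some standard~$c$. We need
the following two facts.
\begin{enumerate}
\item The polylogarithmic cut is a model of~$\vtc$. This follows from results of M\"uller~\cite{Mul} and
Zambella~\cite{Zam}; see \cite[\S6]{J22} for a stronger statement.
\item If $V^0\vdash\forall x\,\exists X\,\varphi(x,X)$ with $\varphi\in\Sigma^B_0$, then $\idz$ proves
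$\forall x\,\varphi(x,\{u<p(x):\vartheta(x,u)\})$ for some polynomial~$p$ and some $\Delta_0$~formula~$\vartheta$
\cite[\S9.2]{J22}.
\end{enumerate}

\begin{Cor}\label{cor:idz}
For every~$d$, there is a constant $c$ such that $\idz$ proves the following. Let $w\ge2$, $t=\Lambda(w)$, and $N=t^c$.
Let $P,Q$ be nonzero integer polynomials of degrees at most~$d$ such that $\nm P,\nm Q\le w$. Let $z=(a+bi)/q$, where
$\ab a,\ab b\le w$, $0<q\le w$, and $0<\ab z\le t$. Then \eqref{eq:eff} holds. Here, the numbers that occur in the
evaluation of~\eqref{eq:eff} are given by $\Delta_0$~definitions of their bits.
\end{Cor}
\begin{proof}
Take $c$ from Theorem~\ref{thm:eff}, and consider a model of~$V^0$. The coefficients of $P$ and~$Q$, as well as $a,b,q$,
have length at most~$t$. They are thus large integers of the polylogarithmic cut, in which $t$ and~$N$ are small
numbers. Moreover, $\ab z\ge1/w\ge2^{-t}$. By~(i) and Theorem~\ref{thm:eff}, the cut contains a set that encodes a
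computation of the left-hand side of~\eqref{eq:eff}, and the result satisfies the inequality. This is a
$\Sigma^B_0$~property of the set, hence it holds in the whole model. Thus $V^0$ proves that such a set exists, and we
may apply~(ii).
\end{proof}

For example, take $z=ia/q$, $P=q^2X^2+a^2$, and $Q=Y+1$. Then $\idz$ proves that $\ab{E_N(ia/q)+1}>2^{-N/2}$ whenever
$0<a/q\le4$, where $N$ is a suitable power of the length of $a^2+q^2$. This bound exceeds the truncation error
in~\eqref{eq:tail}, so it expresses that $a/q\ne\pi$.

\section{Conclusion}\label{sec:concl}

We have shown that the Hermite--Lindemann theorem is available as soon as one can reason about iterated products, and
that its restriction to first-order numbers needs only $\Delta_0$~induction.

Our argument has two limitations. First, the multiplicity~$m$ grows exponentially with the degree bound~$d$, which we
therefore had to keep standard. We leave open whether $\vtc$ proves that $\pi$ is not a root of any nonzero coded
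polynomial. Second, the function $\exp$ of~\cite{J23} is also defined for arguments with an arbitrarily large imaginary
part, and Theorem~\ref{thm:HL} does not cover these. Reducing such an argument modulo $2\pi i$ leads to a linear form in
two logarithms with a large coefficient.

The latter suggests a broader question: do models of $\vtc$ satisfy the Gelfond--Schneider theorem? The proofs we know
require an auxiliary function that vanishes at several points, and we do not know how to construct one in~$\tc$.

\end{document}
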